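\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\title{Event triggered control of infinite dimensional linear systems:\\ sharp thresholds and the Zeno phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear systems on a Hilbert space, with bounded control and observation operators, whose stabilizing feedback is updated only when the measurement has drifted by a fraction $\gamma$ of the norm of the state. For every semigroup generator and every initial datum, we prove exponential decay under a Popov-type frequency condition on $\gamma$, which goes beyond the stability radius. The condition is sharp: for the damped wave equation on a box, with gain $\kappa\le\sqrt{2\lambda_1}$, it gives the exact threshold $\gamma=1/\sqrt2$. For every weakly damped conservative system with invertible generator, it is optimal up to a factor $2$. Updates can accumulate only if the state reaches zero in finite time. This never happens for groups or for the usual parabolic equations, but it can happen for an analytic semigroup.
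\end{abstract}

\section{Introduction}

An event-triggered controller holds its output until the measurement has drifted too far from the last transmitted value. The simplest law, which goes back to \cite{Tab} for ordinary differential equations, compares this drift with a fixed fraction $\gamma$ of the norm of the state. This article asks for which infinite dimensional systems, and up to which value of $\gamma$, this static law preserves exponential stability.

Wakaiki and Sano \cite{WS} treated abstract systems with a compact feedback. For the damped wave equation, Koudohode, Baudouin and Tarbouriech \cite{KBT} gave a sufficient condition in the form of a matrix inequality. Baudouin and Ervedoza \cite{BE}, whose work is our starting point, proved exponential stability and absence of Zeno behavior for skew-adjoint generators, bounded feedbacks, data in the domain of the generator and small $\gamma$. They left parabolic equations open. More recently, Baloul, Baudouin, Ervedoza, Liard and Lissy \cite{BBELL} covered arbitrary generators and data, and included an observer. They use a different law, whose threshold contains a positive internal variable that prevents Zeno behavior. In the notation below, their stability condition amounts to $\gamma<\alpha/(M\|BK\|)$. All these conditions are only sufficient. To our knowledge, the exact threshold was not known for any of the partial differential equations they cover.

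Let $H$, $U$, $Y$ be complex Hilbert spaces (real systems are complexified). We consider the system $\dot z=Az+Bu$, $y=Cz$, with the feedback $u=Ky$, under the following assumptions.

\medskip
\noindent{\bf Assumption 1:} $A$ generates a $C_0$-semigroup on $H$.

\noindent{\bf Assumption 2:} $B\in\cL(U,H)$, $C\in\cL(H,Y)$ and $K\in\cL(Y,U)$.

\noindent{\bf Assumption 3:} $\cA=A+BKC$ satisfies $\|e^{t\cA}\|\le Me^{-\alpha t}$ for all $t\ge0$, with $M\ge1$ and $\alpha>0$.
\medskip

We keep the law of \cite{BE} unchanged. Given $\gamma>0$ and $t_0=0$, the closed loop is
\begin{gather}
\dot z(t)=Az(t)+BKCz(t_k)\quad\text{for }t\in[t_k,t_{k+1}),\qquad z(0)=z_0,\label{sys}\\
t_{k+1}=\sup\big\{t>t_k:\ \|C(z(\tau)-z(t_k))\|\le\gamma\|z(\tau)\|\ \text{ for all }\tau\in[t_k,t)\big\}.\label{law}
\end{gather}
Solutions are mild solutions. We set $T^*=\sup_k t_k\in(0,\infty]$, so that Zeno behavior means $T^*<\infty$. We call $\gamma$ \emph{stabilizing} if there are $C_*,\delta>0$ such that
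\begin{equation}\label{decay}
\|z(t)\|\le C_*e^{-\delta t}\|z_0\|\qquad\text{for all }z_0\in H,\ t\in[0,T^*).
\end{equation}
The \emph{critical threshold} $\gamma_c$ is the supremum of the $g$ such that every $\gamma<g$ is stabilizing. We address three questions.
\begin{itemize}
\item \emph{When does Zeno behavior occur?} Only when the state reaches zero at time $T^*$ (Theorem~\ref{WP}). This is excluded, for all data in $H$, for groups and for self-adjoint parabolic operators with lower order terms (Theorem~\ref{NZ}). Analyticity of the semigroup does not exclude it (Theorem~\ref{ZA}).
\item \emph{Which $\gamma$ are stabilizing?} For every generator, Theorem~\ref{main} gives
\[
\gamma_c\ \ge\ \gamma_P\ \ge\ \gamma_\infty:=\Big(\sup_{\omega\in\R}\|(i\omega-\cA)^{-1}BK\|\Big)^{-1}\ \ge\ \frac{\alpha}{M\|BK\|},
\]
where $\gamma_P$ is defined by a frequency inequality in Section~\ref{S2}.
\item \emph{Is this range optimal?} For the damped wave equation on a large class of domains and with moderate gain, $\gamma_c=\gamma_P=1/\sqrt2>\gamma_\infty$ (Theorem~\ref{wave}). For weakly damped conservative systems, $\gamma_\infty$ is within a factor $2$ of $\gamma_c$ (Theorem~\ref{weak}). For the transport model of \cite{BE}, we determine $\gamma_c$ to within $0.3\%$.
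\end{itemize}

The number $\gamma_\infty$ is the classical stability radius \cite{PT}. To go beyond it, we use the fact that the sampling error is reset to zero at each update, which gives an integral quadratic constraint in the sense of \cite{MR}. This passivity property of the hold is known in finite dimensional sampled-data theory \cite{Fuj,CKF}, and frequency methods were applied to finite dimensional event-triggered loops in \cite{ZL}. We combine it with the triggering inequality, using multipliers that compensate for the unboundedness of $A$. Section~\ref{S2} contains this estimate, Section~\ref{S3} the general results, and Section~\ref{S4} the examples.

\section{A frequency-domain estimate}\label{S2}

In this section Assumptions 1--3 hold. We set $D=BK$ and consider
\begin{equation}\label{pert}
\dot z=\cA z+D\eta,\qquad z(0)=z_0,
\end{equation}
with an input $\eta\in L^2(0,T;Y)$. The transfer function $G(s)=(s-\cA)^{-1}D$ satisfies $\|G(s)\|\le M\|D\|/(\alpha+\Re s)$ for $\Re s>-\alpha$.

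We call $R\in\cL(Y)$ a \emph{multiplier} if $RCA$ extends to a bounded operator from $H$ to $Y$. Then $RC\cA$ has an extension $Q\in\cL(H,Y)$. A mild solution of \eqref{pert} satisfies $z(t)-z_0=\cA\int_0^tz+D\int_0^t\eta$. Hence $RCz\in H^1(0,T;Y)$, and
\begin{equation}\label{der}
(RCz)'=Qz+RCD\eta,\qquad sRCG(s)=QG(s)+RCD.
\end{equation}
For $\delta\in[0,\alpha)$, a multiplier $R$ and $g>0$, we consider the condition
\begin{equation}\tag{$F_\delta$}
g^2\|G(s)\eta\|^2\le\|\eta\|^2+2\Re\langle R\eta,sRCG(s)\eta\rangle-2\delta\|R\eta\|^2
\qquad(\Re s=-\delta,\ \eta\in Y).
\end{equation}
We define $\gamma_P$ as the supremum of the $g$ for which $(F_0)$ holds with some multiplier. The choice $R=0$ shows that $\gamma_P\ge\gamma_\infty\ge\alpha/(M\|D\|)$.

\begin{thm}\label{freq}
Assume that $(R,g)$ satisfies $(F_\delta)$, and let $0<\gamma<g$. Let $z$ solve \eqref{pert} on $[0,T]$, with $\|\eta\|\le\gamma\|z\|$ almost everywhere and
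\begin{equation}\label{iqc}
\int_0^Te^{2\delta t}\big(\Re\langle R\eta,(RCz)'\rangle-\delta\|R\eta\|^2\big)\,dt\le0 .
\end{equation}
Then $\|z(T)\|\le C_*e^{-\delta T}\|z_0\|$, where
\[
C_*=M+\frac{M^2\|D\|\,\gamma\,(g^2+\gamma\|R\|\|Q\|)}{(\alpha-\delta)(g^2-\gamma^2)} .
\]
\end{thm}

\begin{proof}
Let $\langle\cdot,\cdot\rangle_\delta$ and $\|\cdot\|_\delta$ refer to $L^2((0,T),e^{2\delta t}dt)$. Extend $\eta$ by zero after $T$. For $t\ge0$, set $z^1(t)=e^{t\cA}z_0$ and $z^2(t)=\int_0^te^{(t-\tau)\cA}D\eta(\tau)\,d\tau$, so that $z=z^1+z^2$ on $[0,T]$.

By \eqref{der}, the Laplace transforms of $z^2$ and $(RCz^2)'$ on the line $\Re s=-\delta$ are $G(s)\hat\eta(s)$ and $sRCG(s)\hat\eta(s)$. We apply $(F_\delta)$ to $\hat\eta(s)$ and integrate along this line. Since $\eta$ vanishes after $T$, Plancherel's theorem gives
\[
g^2\|z^2\|_\delta^2\le\|\eta\|_\delta^2+2\Re\langle R\eta,(RCz^2)'\rangle_\delta-2\delta\|R\eta\|_\delta^2 .
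\]
Now $(RCz^2)'=(RCz)'-Qz^1$, so \eqref{iqc} yields
\[
g^2\|z^2\|_\delta^2\le\gamma^2\|z\|_\delta^2+2\gamma\|R\|\|Q\|\,\|z\|_\delta\|z^1\|_\delta .
\]
As $\|z^2\|_\delta^2\ge\|z\|_\delta^2-2\|z\|_\delta\|z^1\|_\delta$, we obtain
\[
(g^2-\gamma^2)\|z\|_\delta\le2(g^2+\gamma\|R\|\|Q\|)\|z^1\|_\delta,\qquad\text{where}\quad \|z^1\|_\delta\le\frac{M\|z_0\|}{\sqrt{2(\alpha-\delta)}} .
\]
Finally, Duhamel's formula and the Cauchy--Schwarz inequality give
\[
e^{\delta T}\|z(T)\|\le M\|z_0\|+\frac{M\|D\|\,\gamma\,\|z\|_\delta}{\sqrt{2(\alpha-\delta)}}\le C_*\|z_0\|.\qedhere
\]
\end{proof}

No argument based only on the inequality $\|\eta\|\le\gamma\|z\|$ can go beyond $\gamma_\infty$. Indeed, for $\gamma>\gamma_\infty$, this inequality is satisfied by a nonzero solution of the form $\eta=e^{i\omega t}\eta_0$, $z=e^{i\omega t}G(i\omega)\eta_0$.

\section{Event triggered stabilization}\label{S3}

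We return to \eqref{sys}--\eqref{law} and set $\eta(t)=C(z(t_k)-z(t))$ on $[t_k,t_{k+1})$. Then $z$ solves \eqref{pert} with $\|\eta\|\le\gamma\|z\|$. It also solves
\begin{equation}\label{ineq}
\dot z=Az+f,\qquad \|f(t)\|\le\big(\|BKC\|+\gamma\|BK\|\big)\|z(t)\|,
\end{equation}
where $f=BK(Cz+\eta)$ is the held force.

\begin{thm}[Well-posedness and extinction]\label{WP}
Under Assumptions 1 and 2, for every $\gamma>0$ and $z_0\in H$, the system \eqref{sys}--\eqref{law} has a unique solution $z\in C([0,T^*);H)$. If $T^*<\infty$, then $z(t)\to0$ as $t\to T^*$.
\end{thm}

\begin{proof}
Given $t_k<\infty$, Duhamel's formula defines a continuous solution of \eqref{sys} on $[t_k,\infty)$. If $z(t_k)=0$, this solution is zero and $t_{k+1}=\infty$. Otherwise, the inequality in \eqref{law} is strict near $t_k$, so $t_{k+1}>t_k$. This defines the solution by induction. Whenever $t_{k+1}<\infty$, continuity gives
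\begin{equation}\label{eq}
\|C(z(t_{k+1})-z(t_k))\|=\gamma\|z(t_{k+1})\| .
\end{equation}
Suppose that $T^*<\infty$. By \eqref{ineq} and Gronwall's lemma, $z$ and $f$ are bounded on $[0,T^*)$. Hence $z(t)=e^{tA}z_0+\int_0^te^{(t-s)A}f(s)\,ds$ has a limit at $T^*$. Letting $k\to\infty$ in \eqref{eq} shows that this limit is zero.
\end{proof}

A Zeno solution therefore extends by zero to all of $\R_+$, and the Zeno question reduces to backward uniqueness for \eqref{ineq}. Case (b) below uses the classical Dirichlet quotient argument \cite{BT}.

\begin{thm}[No Zeno]\label{NZ}
Let Assumptions 1 and 2 hold, together with one of the following conditions.
\begin{itemize}
\item[(a)] There are $\tau,c>0$ such that $\|e^{\tau A}z\|\ge c\|z\|$ for all $z\in H$. This holds for every group.
\item[(b)] $A=-L+A_1$, where $L\ge0$ is self-adjoint and $A_1\in\cL(\cD(L^{1/2}),H)$.
\end{itemize}
Then $T^*=\infty$ for every $\gamma>0$ and every $z_0\in H$.
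\end{thm}

\begin{proof}
Suppose that $T^*<\infty$. Then $z_0\neq0$, and by Theorem~\ref{WP} the extended solution has a first zero $T\in(0,T^*]$.

(a) Writing $e^{\tau A}=e^{(\tau-s)A}e^{sA}$, we see that the operators $e^{sA}$, $0\le s\le\tau$, are uniformly bounded below. For $t<T$ close to $T$ we have $e^{(T-t)A}z(t)=-\int_t^Te^{(T-s)A}f(s)\,ds$. Hence $\|z(t)\|\le c'\int_t^T\|z(s)\|\,ds$. By Gronwall's lemma $z$ vanishes before $T$, a contradiction.

(b) The semigroup is analytic and $f$ is bounded. By maximal $L^2$ regularity in Hilbert spaces \cite{dS}, $z$ belongs to $H^1(T/2,T;H)\cap L^2(T/2,T;\cD(L))$. On $[T/2,T)$, set $\Lambda=\|L^{1/2}z\|^2/\|z\|^2$ and $q=\dot z+Lz$. By \eqref{ineq}, $\|q\|^2\le c(1+\Lambda)\|z\|^2$. Since $\langle(L-\Lambda)z,z\rangle=0$,
\[
\|z\|^2\dot\Lambda=2\Re\langle(L-\Lambda)z,\,q-Lz\rangle=2\Re\langle(L-\Lambda)z,q\rangle-2\|(L-\Lambda)z\|^2\le\tfrac12\|q\|^2 .
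\]
Thus $\dot\Lambda\le c(1+\Lambda)/2$, and $\Lambda$ is bounded on $[T/2,T)$. Then $\frac{d}{dt}\log\|z\|\ge-\Lambda-\sqrt{c(1+\Lambda)}$ is bounded below, which contradicts $z(T)=0$.
\end{proof}

One might expect (b) to extend to all analytic semigroups, since the continuous closed loop is then analytic too and cannot bring a nonzero state to zero. This is false. As in the counterexamples to backward uniqueness of \cite{Mil}, we pass the state to faster and faster components. Here the transfer has to be produced by a fixed feedback, at the times dictated by \eqref{law}.

\begin{thm}[Zeno behavior for an analytic semigroup]\label{ZA}
For every $\gamma>0$, there are a system satisfying Assumptions 1--3 and a datum $z_0\in\cD(A)$ such that $e^{tA}$ is analytic, $K$ is compact, $\gamma<\gamma_\infty$, and $T^*<\infty$.
\end{thm}

\begin{proof}
Replacing $(C,K,\gamma)$ by $(aC,K/a,a\gamma)$, $a>0$, changes neither the trajectories nor $\gamma/\gamma_\infty$. So we may fix $\gamma=e^{12}+1$. We take $U=Y=H$ and $B=C=I$. Below, $n_0$ is a large integer, and $c$ denotes positive constants independent of $n$ and $n_0$.

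Let $e_0,\dots,e_{11}$ be the canonical basis of $\mathbb C^{12}$, and let $Ne_j=e_{j+1}$ for $j<11$, $Ne_{11}=0$. For $n\ge n_0$, set
\[
H_n=L^2\big((-\pi,\pi),\tfrac{dx}{2\pi};\mathbb C^{12}\big),\qquad A_n=n^3\big(-I+\tfrac12N+ix\big),
\]
and let $H=\bigoplus H_n$, $A=\bigoplus A_n$. We write $z^n$ for the component of $z$ in $H_n$. We have $\Re\langle A_nz,z\rangle\le-\frac12n^3\|z\|^2$ and $\|A_n\|\le(\frac32+\pi)n^3$. So $A$ is sectorial, and it generates an analytic semigroup with $\|e^{tA}\|\le e^{-n_0^3t/2}$. Let $\varphi_n(t)$ be the function $x\mapsto e^{in^3tx}$, and let $p(\sigma)=e^{\sigma N/2}e_0$. For $\sigma,\tau\ge0$,
\begin{equation}\label{free}
e^{\tau A_n}\big[p(\sigma)\varphi_n(s)\big]=e^{-n^3\tau}p(\sigma+n^3\tau)\varphi_n(s+\tau),\qquad c^{-1}\le\frac{\|p(\sigma)\|}{(1+\sigma)^{11}}\le c .
\end{equation}
We first choose the held forces freely, with update times given by \eqref{law}, and construct $K$ afterwards.

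\smallskip\noindent$\bullet$ \emph{One hold interval.} Suppose that $z(t_k)\ne0$ and the constant force $f$ lie in $H_n\oplus H_{n+1}\oplus H_{n+2}$, with $\|f\|\le\|z(t_k)\|$. As long as the inequality in \eqref{law} holds, $\|f\|\le\|z(t_k)\|\le(\gamma+1)\|z(t)\|$. For large $n_0$, this gives
\[
\|\dot z\|\le6n^3\|z\|,\qquad \tfrac{d}{dt}\|z\|\le-\tfrac14n^3\|z\| .
\]
Hence $t_{k+1}$ is finite, and $\gamma\|z\|-\|z-z(t_k)\|$ has derivative at most $(6-\gamma/4)n^3\|z\|<0$ on $(t_k,t_{k+1}]$. It crosses zero transversally, so $t_{k+1}$ depends continuously on $f$. By \eqref{eq}, the ratio $\|z(t_k)\|/\|z(t_{k+1})\|$ lies in $[\gamma-1,\gamma+1]$. Therefore
\begin{equation}\label{gap}
2n^{-3}\le t_{k+1}-t_k\le50\,n^{-3}.
\end{equation}

\smallskip\noindent$\bullet$ \emph{The transfer.} We construct update times $s_n$ at which $z(s_n)\in H_n\oplus H_{n+1}$ and
\begin{equation}\label{ind}
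z^n(s_n)=a\,p(\sigma)\varphi_n(s_n),\quad z^{n+1}(s_n)=b\,e_0\varphi_{n+1}(s_n),\quad a>0,\ \ \sigma\ge n,\ \ b\ge n^{-5}\|z^n(s_n)\|,
\end{equation}
where $a,b,\sigma$ depend on $n$. We take $s_{n_0}=0$ and any $z_0$ of this form.

Given $s_n$, keep the force equal to zero until the first update time $r_n\ge s_n+n^{-2}$. By \eqref{gap}, $\tau=r_n-s_n$ lies in $[n^{-2},2n^{-2}]$. Thus $n\le n^3\tau\le2\sigma$ and $((n+1)^3-n^3)\tau\le14$. By \eqref{free},
\[
\|z^n(r_n)\|\le c\,e^{-n^3\tau}\|z^n(s_n)\|,\qquad \mu_n:=\|z^{n+1}(r_n)\|\ge c^{-1}e^{-n^3\tau}n^{11}b .
\]
It follows that $\|z^n(r_n)\|\le c\,n^{-6}\mu_n$.

Let $\theta\in[2n^{-3},50n^{-3}]$. For $j=n,n+2$ we have $\|e^{\theta A_j}\|\le e^{-1}$, so $\int_0^\theta e^{sA_j}ds=A_j^{-1}(e^{\theta A_j}-I)$ has an inverse of norm at most $cn^3$. There is thus a unique constant force $f(\theta)\in H_n\oplus H_{n+2}$ which, applied on $[r_n,r_n+\theta]$, steers $z^n$ to $0$ and $z^{n+2}$ from $0$ to $n^{-5}\mu_ne_0\varphi_{n+2}(r_n+\theta)$. It is continuous in $\theta$, and $\|f(\theta)\|\le c\,n^{-2}\mu_n\le\|z(r_n)\|$.

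By the first step, the length of the hold interval generated by $f(\theta)$ is a continuous function of $\theta$ with values in $[2n^{-3},50n^{-3}]$. Choose a fixed point $\theta$ of this function, and set $f_n=f(\theta)$ and $s_{n+1}=r_n+\theta$. The component $z^{n+1}$ has evolved freely since $s_n$. Moreover $(n+1)^3(s_{n+1}-s_n)\ge n+1$ and $\|z^{n+1}(s_{n+1})\|\le\mu_n$. So \eqref{ind} holds at rank $n+1$. Since $s_{n+1}-s_n\le3n^{-2}$, the updates accumulate in finite time.

\smallskip\noindent$\bullet$ \emph{The feedback.} Fix $n\geq n_0$. At an update time $t_k$, the component $z^{n+1}(t_k)$ is zero unless $t_k\in[s_n,r_{n+1}]$. In that case it has the form $v_k\varphi_{n+1}(t_k)$ with $v_k\in\mathbb C^{12}$. By \eqref{gap}, the corresponding frequencies $(n+1)^3t_k$ are at mutual distance at least $2$. For frequencies $\nu_k$ with this property, Ingham's inequality \cite{Ing} states that $\sum|a_k|^2\le c\int_{-\pi}^\pi|\sum a_ke^{i\nu_kx}|^2dx$. So there is a scalar function $\psi_n$, with $\|\psi_n\|\le c$, such that $\langle\varphi_{n+1}(t_k),\psi_n\rangle$ equals $1$ for $t_k=r_n$ and $0$ for the other updates in $[s_n,r_{n+1}]$.

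Write $z^{n+1}(r_n)=v\varphi_{n+1}(r_n)$, so that $\|v\|=\mu_n$, and define $\ell_n(\zeta)=\mu_n^{-2}\langle\zeta^{n+1},v\psi_n\rangle$ for $\zeta\in H$. Then $\|\ell_n\|\le c/\mu_n$ and $\ell_n(z(r_n))=1$, while $\ell_n(z(t_k))=0$ at every other update. The series $K=\sum_n\ell_n(\cdot)f_n$ converges in norm, so $K$ is compact, and $\|K\|\le c/n_0$. At each update, $Kz(t_k)$ is the force chosen above. Hence $z$ is the solution of \eqref{sys}--\eqref{law}. For large $n_0$ we have $\|K\|\le1$. Then Assumption 3 holds with $M=1$ and $\alpha=n_0^3/2-1$, and $\gamma_\infty\ge\alpha>\gamma$.
\end{proof}

We now come to the stability result.

\begin{thm}[Event triggered stability]\label{main}
Under Assumptions 1--3, every $\gamma<\gamma_P$ is stabilizing. More precisely, if $(F_\delta)$ holds for some multiplier $R$ and some $g>\gamma$, then for every $z_0\in H$,
\[
\|z(t)\|\le C_*e^{-\delta t}\|z_0\|\qquad\text{for all } t\ge0,
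\]
with the constant $C_*$ of Theorem~\ref{freq}, the solution being extended by zero if $T^*<\infty$. In particular, every positive rate $\delta<\alpha-\gamma M\|BK\|$ is achieved.
\end{thm}

\begin{proof}
Let $T<T^*$. On each hold interval $(R\eta)'=-(RCz)'$, so
\[
2e^{2\delta t}\big(\Re\langle R\eta,(RCz)'\rangle-\delta\|R\eta\|^2\big)=-\frac{d}{dt}\big(e^{2\delta t}\|R\eta\|^2\big).
\]
Since $\eta(t_k)=0$, the integral of this expression over $[t_k,\min(t_{k+1},T))$ is nonpositive. Summing over $k$ gives \eqref{iqc}, and Theorem~\ref{freq} applies. The last assertion corresponds to $R=0$ and $g=(\alpha-\delta)/(M\|BK\|)$.

Now let $\gamma<\gamma_P$. Choose $(R,g)$ satisfying $(F_0)$ and $\theta\in(0,1)$ with $\theta g>\gamma$. Then $(\theta R,\theta g)$ satisfies $(F_0)$ with a margin of $(1-\theta^2)\|\eta\|^2$. By \eqref{der} and the resolvent identity, $G(s)$ and $sRCG(s)$ are bounded and Lipschitz on $\{\Re s\ge-\alpha/2\}$. So $(\theta R,\theta g)$ satisfies $(F_\delta)$ for small $\delta>0$.
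\end{proof}

\begin{rem}
The arXiv version of \cite{BE} states the explicit condition $\gamma<\alpha/r$, with $r=\|BK\|\sqrt{2(1+(\|BKC\|+\alpha)M^2)}$. We do not compare with it, because this constant needs a correction: a Cauchy--Schwarz factor is missing in the bound on the gradient of the Lyapunov functional. The qualitative result of \cite{BE} for small $\gamma$ is unaffected.

Here is a counterexample to the stated constant. On $\mathbb C^3$, take $A=0$, $B=\eps I$, $K=I$ and $C=-I+15J$, where $J(x_1,x_2,x_3)=(x_2,x_3,0)$. Assumption 3 holds with $\alpha=\eps/2$ and $M$ independent of $\eps$, so $\alpha/r\to1/\sqrt8>1/4$ as $\eps\to0$. With $s=\eps t$, the held solution starting from $(675,30,1)$ is $z=(225(3-s),15(2-s),1-s)$. Its deviation has norm $s$, and $\|z\|^2\ge225s^2/13\ge16s^2$. For $\gamma=1/4$, this solution is never updated and is unbounded.
\end{rem}

To discuss optimality, we consider damped conservative systems:
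\begin{equation}\label{damp}
A^*=-A,\qquad U=Y,\qquad C=B^*,\qquad K=-\kappa I,\quad\kappa>0 .
\end{equation}
Here $z=G(i\omega)\eta$ means that $(i\omega-A)z=-\kappa Bv$, with $v=\eta+B^*z$. Taking the scalar product with $z$ gives $\Re\langle v,B^*z\rangle=0$, hence $\|\eta\|^2=\|B^*z\|^2+\|v\|^2$. Therefore
\begin{equation}\label{hautus}
\gamma_\infty^2=\inf\big\{\|B^*z\|^2+\|v\|^2:\ \omega\in\R,\ \|z\|=1,\ (i\omega-A)z=-\kappa Bv\big\}.
\end{equation}
We also introduce the constant
\[
m=\lim_{\eps\to0}\ \inf\big\{\|B^*z\|:\ \omega\in\R,\ \|z\|=1,\ \|(i\omega-A)z\|\le\eps\big\},
\]
which does not depend on $\kappa$.

\begin{thm}[Optimality for weak damping]\label{weak}
Assume \eqref{damp}, that $A$ has a bounded inverse, and that Assumptions 2 and 3 hold for every $\kappa>0$. Then $m>0$, $\gamma_\infty\to m$ as $\kappa\to0$, and
\[
m\le\liminf_{\kappa\to0}\gamma_c\le\limsup_{\kappa\to0}\gamma_c\le2m .
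\]
\end{thm}

\begin{proof}
Choose unit vectors $z_n$ and real numbers $\omega_n$ with $(i\omega_n-A)z_n\to0$ and $\|B^*z_n\|\to m$. Then $(i\omega_n-\cA)z_n=\kappa BB^*z_n+o(1)$, so $z_n=-G(i\omega_n)B^*z_n+o(1)$. This gives $0<\gamma_\infty\le m$. We may thus restrict \eqref{hautus} to $\|v\|\le m+1$, in which case $\|(i\omega-A)z\|\le\kappa\|B\|(m+1)$. Hence $\gamma_\infty\to m$, and the lower bound follows from Theorem~\ref{main}.

The held solution starting from $z_n$ is $z(t)=e^{tA}z_n-\kappa(e^{tA}-I)A^{-1}BB^*z_n$. It stays within $\rho=2\kappa\|A^{-1}\|\|B\|^2$ of $e^{tA}z_n$. Moreover, $e^{tA}z_n-e^{i\omega_nt}z_n\to0$ uniformly on any interval $[0,T]$. On this interval,
\[
\|z(t)\|\ge1-\rho,\qquad\|B^*(z(t)-z_n)\|\le2m+\rho\|B\|+o(1).
\]
If $\rho<1$ and $\gamma>(2m+\rho\|B\|)/(1-\rho)$, there is no update in $[0,T]$ for large $n$. As $T$ is arbitrary, \eqref{decay} fails. Since $\rho\to0$ as $\kappa\to0$, the upper bound follows.
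\end{proof}

\section{Examples of application}\label{S4}

In all the examples, Theorem~\ref{NZ} excludes Zeno behavior for every initial datum.

\paragraph*{A family of transport equations -}
We begin with the model of \cite{BE}. With $J=(0,1/2)$, consider
\[
\partial_tf+\xi\partial_xf=-\mathbf 1_J(x)f(t_k),\qquad x\in\R/\mathbb Z,\quad\xi\in(1,\infty),
\]
in $H=L^2(dx\,d\xi)$. This is \eqref{damp} with $B=\mathbf 1_J$ and $\kappa=1$. Assumption 3 is checked in \cite{BE} with $M=e^{1/2}$ and $\alpha=1/2$, which gives $\alpha/(M\|BK\|)\approx0.303$.

\begin{prop}
For this system, $0.705\le\gamma_\infty\le\gamma_c\le1/\sqrt2<0.7072$.
\end{prop}

\begin{proof}
Let $(i\omega+\xi\partial_x)f=-\mathbf 1_Jv$. For almost every $\xi$, the function $\rho=|f(\cdot,\xi)|$ satisfies $|\rho'|\le\mathbf 1_J|v|$. So it equals a constant $\rho_0$ outside $J$ and at both ends of $J$. Let $g=0.705$ and $\mu=\sqrt{1-g^2}$. Then
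\[
\int_J(\rho^2+|v|^2)-g^2\int_0^1\rho^2\ \ge\ \int_J(\rho'^2+\mu^2\rho^2)-\frac{g^2\rho_0^2}2\ \ge\ \rho_0^2\Big(2\mu\tanh\frac\mu4-\frac{g^2}2\Big),
\]
because the last integral is minimized by a multiple of $\cosh(\mu(x-\frac14))$. The right side is nonnegative, since $2\mu\tanh(\mu/4)\ge\mu^2/2-\mu^4/96>0.2488>g^2/2$. Integrating in $\xi$ and using \eqref{hautus}, we get $\gamma_\infty\ge g$.

Next take $f_0=\mathbf 1_{(1/2,1)}(x)\,\xi^{-1/2}\mathbf 1_{(1,\Lambda)}(\xi)$. The held force is zero, so $\|f(t)\|^2=\frac12\log\Lambda$. The squared deviation is
\[
\|\mathbf 1_Jf(t)\|^2=\int_t^{t\Lambda}\dist(s,\mathbb Z)\,\frac{ds}s\le\frac14\log\Lambda+c .
\]
Here $c$ is independent of $t$ and $\Lambda$, because $\dist(s,\mathbb Z)-\frac14$ is negative on $(0,\frac14)$ and has a bounded primitive. If $\gamma^2>1/2$ and $\Lambda$ is large, this solution is never updated and does not decay.
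\end{proof}

\paragraph*{Wave equation -}
Let $\Omega\subset\R^d$ be a bounded open set, $L=-\Delta$ the Dirichlet Laplacian, and $\lambda_1$ its first eigenvalue. We consider the system of \cite{KBT},
\[
w_{tt}+Lw=-\kappa\,w_t(t_k),\qquad z=(w,w_t),\quad\|z\|^2=\|L^{1/2}w\|^2+\|w_t\|^2,\quad Cz=w_t .
\]
It has the form \eqref{damp}, and Assumption 3 holds for every $\kappa>0$. The eigenvalues of $\cA$ solve $s^2+\kappa s+\lambda=0$ with $\lambda\in\sigma(L)$. So $\alpha\le\kappa/2$, and $\alpha/(M\|BK\|)$ never exceeds $1/2$.

We say that a set $\Sigma\subset\R$ is \emph{rich} if, for all $N\geq1$ and $\eps>0$, there is $h>1/\eps$ such that $\dist(nh,\Sigma)<\eps$ for $n=1,\dots,N$. The spectrum of $L^{1/2}$ is rich when $\Omega$ is an interval or a box, since it then contains all the numbers $n\sqrt{\lambda_1}$. It is also rich whenever its gaps tend to zero. This is the case for every smooth domain in dimension $d\ge2$ whose periodic billiard trajectories have measure zero, because its counting function is then $c_0\mu^d-c_1\mu^{d-1}+o(\mu^{d-1})$ with $c_0>0$ \cite{Ivr}.

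\begin{lem}\label{fejer}
Let $S$ be a self-adjoint operator with rich spectrum, and let $T,\eps>0$. There is a unit vector $\phi$, with compact spectral support in $[1/\eps,\infty)$, such that $\langle\cos(tS)\phi,\phi\rangle\ge-\eps$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
Let $a_n=\frac2N(1-\frac n{N+1})$ for $1\le n\le N$. Then $\sum a_n=1$, and $\sum a_n\cos n\theta\ge-1/N$ because the Fej\'er kernel is nonnegative. For small $\eps'>0$, choose $h>1/\eps'$ and unit vectors $\phi_n$ with spectral supports in the disjoint intervals $(nh-\eps',nh+\eps')$. Then $\phi=\sum\sqrt{a_n}\,\phi_n$ satisfies $\langle\cos(tS)\phi,\phi\rangle\ge-1/N-\eps'T$ on $[0,T]$. Take $N$ large and $\eps'$ small.
\end{proof}

\begin{thm}[Exact threshold for the wave equation]\label{wave}
Let $g=\min\{1/\sqrt2,\sqrt{\lambda_1}/\kappa\}$.
\begin{itemize}
\item[(i)] Every $\gamma<g$ is stabilizing, and no $\gamma\ge3g$ is stabilizing.
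\item[(ii)] If the spectrum of $L^{1/2}$ is rich, no $\gamma>1/\sqrt2$ is stabilizing. Hence $\gamma_c=\gamma_P=1/\sqrt2$ whenever $\kappa^2\le2\lambda_1$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Set $R=g\sqrt{\kappa/2}\,L^{-1/2}$. This is a multiplier, since $RCAz=-g\sqrt{\kappa/2}\,L^{1/2}w$. We have $G(i\omega)\eta=(w,i\omega w)$, where $(L-\omega^2)w=-\kappa v$ and $v=\eta+i\omega w$. Therefore
\begin{align*}
\|\eta\|^2&=\|v\|^2+\omega^2\|w\|^2,\\
2\Re\langle R\eta,i\omega RCG(i\omega)\eta\rangle&=-\kappa g^2\omega^2\langle L^{-1}v,w\rangle=g^2\big(\omega^2\|w\|^2-\omega^4\|L^{-1/2}w\|^2\big),\\
\kappa^2\|L^{-1/2}v\|^2&=\|L^{1/2}w\|^2-2\omega^2\|w\|^2+\omega^4\|L^{-1/2}w\|^2 .
\end{align*}
Combining these identities, the right side of $(F_0)$ minus its left side equals
\[
(1-2g^2)\,\omega^2\|w\|^2+\|v\|^2-g^2\kappa^2\|L^{-1/2}v\|^2,
\]
which is nonnegative by the choice of $g$. So $\gamma_P\ge g$, and Theorem~\ref{main} applies.

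Let $\mu=\sqrt{\lambda_1}$ and let $\phi$ be a normalized first eigenfunction. The held solution starting from $(\phi/\mu,0)$ has norm $1$ and deviation at most $1$. It is never updated if $\gamma\ge1$, which covers $\gamma\ge3g$ when $\kappa\le3\mu$. If $\kappa>3\mu$, we use the held solution $w=(-\kappa/\mu^2+\sin(\mu t)/\mu)\phi$. Its deviation is at most $2$ and its norm is at least $\kappa/\mu-1\ge2\kappa/(3\mu)$. So it is never updated if $\gamma\ge3\mu/\kappa=3g$. Neither solution decays.

(ii) Apply Lemma~\ref{fejer} with $S=L^{1/2}$ on $[0,2T]$, and take $z_0=(L^{-1/2}\phi,0)$. The held force is zero, so $\|z(t)\|=1$. For $t\le T$, the squared deviation is
\[
\|w_t(t)\|^2=\tfrac12\big(1-\langle\cos(2tL^{1/2})\phi,\phi\rangle\big)\le\tfrac12(1+\eps).
\]
If $\gamma^2>1/2$ and $\eps$ is small, there is no update in $[0,T]$. As $T$ is arbitrary, \eqref{decay} fails.
\end{proof}

On a box, the $\phi_n$ can be chosen as eigenfunctions of frequency exactly $nh$. For every $\gamma>1/\sqrt2$, we then obtain a smooth periodic solution that is never updated.

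By \eqref{hautus} and the spectral theorem, with $x=\omega^2$,
\[
\gamma_\infty^2=\frac12+\inf_{\lambda\in\sigma(L),\,x\ge0}\frac{(\lambda-x)^2/\kappa^2-(\lambda-x)/2}{\lambda+x},
\qquad\text{so}\qquad\frac12-\frac{\kappa^2}{16\lambda_1}\le\gamma_\infty^2<\frac12 .
\]
The multiplier is thus needed to reach the threshold $1/\sqrt2$. Also, for a rich spectrum, $\gamma_c/\gamma_\infty\to1$ as $\kappa\to0$. So the general bound $\gamma_c\ge\gamma_\infty$ cannot be improved by any factor larger than $1$, even for skew-adjoint generators.

If the damping acts only on a subdomain satisfying the geometric control condition, Assumption 3 holds for every $\kappa>0$ \cite{BLR}. Theorem~\ref{weak} then locates the threshold for weak gains up to a factor $2$.

\paragraph*{Schr\"odinger equation -}
Let $S$ be self-adjoint, and consider $\dot z=-iSz-\kappa z(t_k)$ with $B=C=I$. The damped Schr\"odinger equation on $\R^d$ corresponds to $S=-\Delta$, whose spectrum is rich. Here the threshold can be found for all gains.

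\begin{prop}\label{schr}
If $\gamma<\sqrt2$, then $\|z(t)\|\le e^{-\kappa(1-\gamma^2/2)t}\|z_0\|$ for all $t\ge0$. If the spectrum of $S$ is rich, no $\gamma>\sqrt2$ is stabilizing, so $\gamma_c=\sqrt2$.
\end{prop}

\begin{proof}
Let $E=\|z\|^2$ and $E_k=E(t_k)$. On $[t_k,t_{k+1})$,
\[
\dot E=-2\kappa\Re\langle z,z(t_k)\rangle=\kappa(\|\eta\|^2-E-E_k)\le\kappa\big((\gamma^2-1)E-E_k\big).
\]
For $\gamma^2<2$, the right side is at most $\kappa(\gamma^2-1)(E-E_k)$, so Gronwall's lemma gives $E\le E_k$. Inserting this bound yields $\dot E\le\kappa(\gamma^2-2)E$.

With $\phi$ given by Lemma~\ref{fejer}, the held solution starting from $\phi$ stays within $2\kappa\eps$ of $e^{-itS}\phi$. On $[0,T]$ we have $\|e^{-itS}\phi-\phi\|^2\le2+2\eps$. If $\gamma>\sqrt2$ and $\eps$ is small, there is no update in $[0,T]$ and $\|z(T)\|\ge1/2$. So \eqref{decay} fails.
\end{proof}

In this example $\gamma_\infty=1$. Testing $(F_0)$ on approximate eigenvectors of $S$, for which the multiplier term tends to zero, shows that $\gamma_P=1$ as well. So the frequency condition is not necessary for every system.

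\paragraph*{Heat equation -}
Consider $\partial_tz-\Delta z+b\cdot\nabla z+qz=\mathbf 1_{\mathcal O}u$ in $L^2(\Omega)$, with Dirichlet conditions, $\mathcal O\subset\Omega$, and bounded coefficients $b$ and $q$. This equation falls under case (b) of Theorem~\ref{NZ}. For any bounded stabilizing feedback and any $\gamma<\gamma_P$, the law \eqref{law} is therefore free of Zeno behavior and exponentially stabilizing on all of $L^2(\Omega)$. No internal variable is needed.

\section{Conclusion}

The static triggering law preserves exponential decay for every generator and every initial datum in the range $\gamma<\gamma_P$. This range is exact for the wave equation with a rich spectrum and $\kappa^2\le2\lambda_1$. Zeno behavior requires extinction in finite time. It is absent from conservative systems and from the usual parabolic equations, but it cannot be ruled out for all analytic semigroups.

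We have not found a formula for $\gamma_c$ that is valid for every system, and Proposition~\ref{schr} shows that $\gamma_P$ is not one. For the wave equation with a large gain, or with a spectrum that is not rich, we determine $\gamma_c$ only up to a factor $3$. The endpoint values $\gamma=1/\sqrt2$ in Theorem~\ref{wave} and $\gamma=\sqrt2$ in Proposition~\ref{schr} remain undecided. Finally, we claim no positive dwell-time; obstructions to dwell-times for unbounded generators are discussed in \cite{BBELL}.

\end{document}
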